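\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Mm}{M_{\max}}
\newcommand{\dJ}{\partial_J}

\title{Pairing Corrections and the Maximum Mass of Neutron Stars:\\
Exact Response Law and Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the maximum mass of a cold relativistic star responds to a
change of the pressure at fixed chemical potential, the form in which pairing
corrections are calculated. For every thermodynamically stable equation of
state with nonzero surface density, phase transitions included, the heaviest
star divides into an envelope and a core such that
$\delta M/M=f\langle\delta P/P\rangle_{\rm env}
-(f+\frac12)\langle\delta P/P\rangle_{\rm core}$ with $0<f<4$.
Additional pressure in the core therefore lowers the mass. For finite
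corrections we prove that $1\le P_1(\mu)/P_0(\mu)\le b$ confines the ratio of
maximum masses to $[b^{-9/2},b^4]$. Both exponents are optimal, even for causal
matter. We also reduce the search for the heaviest star in an arbitrary band
$P_-(\mu)\le P\le P_+(\mu)$ to an explicit one-parameter family of equations of
state. Consequences for color superconductivity, the Landau parameter, and the
stellar radius are given.
\end{abstract}

\section*{Introduction}

The maximum mass of neutron stars connects the microphysics of dense matter
with observation through the Tolman--Oppenheimer--Volkoff (TOV) equations
\cite{Tolman,OV}. Cooper pairing enters this problem as a positive addition to
the pressure at fixed chemical potential \cite{Alford}. Krivenko-Emetov and
Shabal \cite{KS} combined this term with Pauli and Fermi-liquid contributions
and estimated the effect of a pressure correction as
\begin{equation}
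\frac{\delta\Mm}{\Mm}\sim f_{\rm eff}\left\langle\frac{\delta P}{P}\right\rangle ,
\label{eq:old}
\end{equation}
with $f_{\rm eff}$ a volume fraction. In their schematic scenario a paired core
raises the maximum mass. They stress that this is a hypothesis and not a TOV
solution. Model calculations give both signs: pairing raises the maximum mass of
self-bound quark stars \cite{LH} and can lower that of hybrid stars \cite{ZM}.

Two general approaches are closest to ours. Linear-response equations for a
perturbation of $\varepsilon(P)$ were derived and evaluated for particular
equations of state (EOS) in Refs.~\cite{Li,ICL}, and finite sound-speed
deformations of one model were studied in Ref.~\cite{Pap}. The variational
approach of Rhoades and Ruffini \cite{RR,Hartle} was recently developed by Sun
and Lattimer \cite{SL}. With the sound speed as control variable, they find
extremal masses and radii among causal continuations of a low-density EOS.

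These results leave two questions open. The first is the sign of the effect of a
correction to $P(\mu)$ for a general EOS. The second is how far a correction of
given relative size can move the maximum mass of a given model. To our knowledge,
no EOS-independent bound of this kind was known.

In this work we answer both questions analytically in full general relativity.
Equation~\eqref{eq:law} is the exact form of Eq.~\eqref{eq:old},
Eq.~\eqref{eq:finite} is the optimal bound for finite corrections, and
Eq.~\eqref{eq:band} identifies the most favorable correction. No assumption is
made on the number of phase transitions or stellar branches.

\section{Equation of state and stellar equilibrium}

\subsection{Pauli, interaction, and pairing contributions}

We set $G=c=1$ and collect all contributions in one function $P(\mu)$. The TOV
equations involve only $\varepsilon(P)$, so the baryon chemical potential may be
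measured in units of its value at zero pressure. With $h=\ln\mu$ \cite{Lindblom},
\begin{equation}
n=\frac{dP}{d\mu},\qquad w=\varepsilon+P=\mu n=\frac{dP}{dh}.
\end{equation}
We call an EOS \emph{admissible} if $P$ is convex on $1\le\mu\le\Lambda$, with
$P(1)=0$, $n(1^+)>0$, and $n(\Lambda^-)<\infty$. Convexity is thermodynamic
stability and makes $\varepsilon$ nondecreasing. Kinks of $P$ are first-order
transitions. The condition $n(1^+)>0$ holds for an iron surface and for
self-bound matter. A limit $c_s^2\le1/(q-1)$ on the sound speed is equivalent to
convexity of $P$ in $\mu^q$. Thus $q=2$ expresses causality (cf.\
Ref.~\cite{KK}), and $q=1$ adds no restriction.

By $\Mm[P]$ we denote the largest equilibrium mass with central value
$\mu_c\le\Lambda$. Our bounds do not depend on $\Lambda$. Taking suprema, they
therefore also hold for $\Lambda=\infty$.

\subsection{TOV equations and their elementary properties}
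\label{sec:tov}

Put
\begin{equation}
V=\frac{4\pi r^3}{3},\quad F=m+3PV,\quad y=\sqrt{1-\frac{2m}{r}},\quad
\gamma=\frac{F}{r-2m}.
\end{equation}
A prime denotes the \emph{inward} derivative $-r\,d/dr$. The TOV equations are
$m'=-3V\varepsilon$ and $h'=\gamma$. With $\bar\varepsilon=m/V$, define
\begin{equation}
z=\frac{3P}{\bar\varepsilon+3P},\quad
U=\frac{3w}{\bar\varepsilon+3P},\quad
\nu=\frac{3(\bar\varepsilon-\varepsilon)}{\bar\varepsilon+3P},\quad
\kappa=3-2z=U+\nu .
\end{equation}
Since $0<\varepsilon\le\bar\varepsilon$, we have $U>0$, $0\le z<1$, and
$0\le\nu\le3(1-z)$. Differentiation gives
\begin{equation}
z'=U\gamma(1-z)-\nu z,\qquad
\gamma'=\gamma\,[\nu-2+(2-U)\gamma],\qquad
y'=\gamma(U-1)\,y .
\label{eq:bg}
\end{equation}
We need four standard properties in a form that allows density jumps.

\paragraph{Compactness.}
The quantity $\psi=4-2z-\gamma$ is positive at the center and obeys
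\[
r\,\frac{d\psi}{dr}=-\gamma(2-U)\psi+\nu(3\gamma-2z).
\]
Where $\psi<1$ the last term is nonnegative, so $\psi$ never vanishes. This is
the Buchdahl--Bondi bound \cite{Buchdahl,Bondi}. In particular,
\begin{equation}
\gamma<4,\qquad y^{-2}=1+2\gamma(1-z)<9 .
\label{eq:buch}
\end{equation}
Since $\varepsilon\ge n(1^+)$, the radius $R$ is finite and
$h_c\ge2\pi n(1^+)R^2/3$. Hence $R$ and $M$ tend to zero with $h_c$.

\paragraph{Behavior at the center.}
For $s=h_c-h$, $Y=r^2/s$, and $u=m/r^3$, the equations read
\begin{equation}
s\frac{dY}{ds}=\frac{2(1-2suY)}{u+4\pi P}-Y,\qquad
s\frac{du}{ds}=\frac{(4\pi\varepsilon-3u)(1-2suY)}{Y(u+4\pi P)} .
\label{eq:center}
\end{equation}
The coefficients converge as $s\to0$ because $\varepsilon$ is monotone. A regular
star tends to the fixed point $u=4\pi\varepsilon_c/3$, $Y=2/(u+4\pi P_c)$, where
the Jacobian is triangular with eigenvalues $-1$ and $-3/2$. Variation of
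constants in $\ln s$, starting from $-\infty$, is therefore a contraction on a
small ball of bounded functions. It gives a unique regular star for each $h_c$.
It also shows that $Y$ and $u$ depend smoothly, in the supremum norm, on bounded
perturbations of $\varepsilon(h)$ and $P(h)$. The same eigenvalues imply that
every solution of the linearized system \eqref{eq:center} is
$O(s^{-2})=O(r^{-4})$.

\paragraph{Continuity.}
Let admissible EOS with $n$ in a fixed compact interval of $(0,\infty)$ converge
uniformly, and let their $h_c$ converge. By Eq.~\eqref{eq:buch}, the profiles
$m(r)$ and $h(r)$ are uniformly Lipschitz. Along a convergent subsequence the
limit $h(r)$ is strictly decreasing, so the energy densities converge for almost
every $r$. The limit thus solves the TOV equations, and by uniqueness the whole
sequence converges. Hence $M$ is continuous in $(P,h_c)$ and $\Mm$ is attained.
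The maximizer with the smallest $h_c$ will be called the \emph{heaviest star}.

\paragraph{Scaling.}
The change $P(\mu)\to\lambda P(\mu)$ multiplies $r$ and $m$ by $\lambda^{-1/2}$.
Thus
\begin{equation}
\Mm[\lambda P]=\lambda^{-1/2}\Mm[P].
\label{eq:scale}
\end{equation}

\subsection{Canonical form of the TOV equations}

We now take $P$ as the independent variable and introduce
\begin{equation}
H=m+PV,\qquad \tau=\frac1{\mu y}.
\end{equation}
The relation $y^2=1-2H/r+8\pi Pr^2/3$ is increasing in $r$ and determines
$V(H,y,P)$. At fixed $P$,
\begin{equation}
d\ln r=\frac{dH}{F}+\frac{d\ln y}{\gamma}.
\label{eq:dr}
\end{equation}
The TOV equations become
\begin{equation}
\frac{dH}{dP}=V-\frac{3V}{\gamma}=\frac{\partial\mathcal H}{\partial\tau},\qquad
\frac{d\tau}{dP}=-\frac{3\tau V}{F}=-\frac{\partial\mathcal H}{\partial H},\qquad
\mathcal H=\tau V\!\left(H,\frac{e^{-h(P)}}{\tau},P\right).
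\label{eq:ham}
\end{equation}
The EOS enters only through the continuous function $h(P)$, with
$\partial\mathcal H/\partial h=-3\tau V/\gamma$. Density jumps therefore need no
junction conditions. A different Hamiltonian description of static stars was
given by Rosquist \cite{Rosquist}. Eliminating the derivative of a control by a
change of variables is a familiar device in control theory \cite{Goh}.

\section{Linear response of the heaviest star}

\subsection{Response equations}

A solution of the linearized system \eqref{eq:ham} with unchanged EOS is a
\emph{Jacobi field}. Let $\dJ$ denote the variation it produces at fixed $P$,
and define
\begin{equation}
Q=\tau\,\dJ H,\qquad T=(r-2m)\,\dJ\tau,\qquad K=DT-\kappa Q,\qquad D=4-2z+\gamma .
\end{equation}
Equation~\eqref{eq:dr} gives $\tau F\,\dJ\ln r=Q-T$. Moreover,
$\dJ F=\dJ H+2zF\,\dJ\ln r$, and $\tau V/\gamma\propto r^4y/F$ at fixed $P$.
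It follows that $\tau F\,\dJ\ln(\tau V/\gamma)=-K$. Linearizing
Eq.~\eqref{eq:ham}, we find
\begin{equation}
\frac{dQ}{dP}=-\dJ\!\left(\frac{3\tau V}{\gamma}\right)=\frac{3VK}{\gamma F},
\qquad
(r-2m)(\dJ\tau)'=U\,[(\kappa-\gamma)T-(\kappa-1)Q].
\label{eq:dQ}
\end{equation}
Since $P'=w\gamma$ and $(r-2m)'=(r-2m)(2U\gamma-2\gamma-1)$, this means
\begin{equation}
Q'=UK,\qquad T'=-(1+2\gamma)T+U(K+Q-T).
\label{eq:QT}
\end{equation}
Together with Eq.~\eqref{eq:bg}, these equations give
\begin{equation}
K'=-K-4\gamma T-\nu(K+4Q-4T)=-\alpha K-\beta Q,
\label{eq:K}
\end{equation}
where
\begin{equation}
\alpha=1+\frac{4\gamma+\nu(\gamma-2z)}{D},\qquad
\beta=\frac{4[\kappa\gamma+\nu(1+\gamma)]}{D}>0 .
\end{equation}
The positivity of $\beta$ holds for every admissible EOS. It is the origin of the
sign rule below.

We also define the weight
\begin{equation}
W=\frac{\gamma T}{2}+z(Q-T).
\label{eq:W}
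\end{equation}
From Eqs.~\eqref{eq:bg} and \eqref{eq:QT},
\[
(\gamma T)'=-2z\gamma T-2\gamma U(1-z)(Q-T),\qquad
(Q-T)'=(1+2\gamma)T-U(Q-T).
\]
Therefore
\begin{equation}
W'=zK,\qquad\text{that is,}\qquad dW=\frac Pw\,dQ .
\label{eq:dW}
\end{equation}
Except in Sec.~\ref{sec:radius}, we use the Jacobi field with $\dJ H=0$ and
$\dJ\tau=1$ at the surface. Its surface values are
\begin{equation}
Q=0,\qquad K=(4+\gamma)(R-2M),\qquad W=\frac M2 .
\label{eq:surf}
\end{equation}
By Sec.~\ref{sec:tov}, $Q$ and $T$ are $O(1/r)$ at the center.

\subsection{Envelope and core: a single neutral surface}
\label{sec:sign}

\paragraph{Positivity of $Q$.}
Consider a star that is heavier than all stars with smaller $h_c$, as the
heaviest star is. We show that $Q>0$ in its interior. For $0<\tilde h_c<h_c$ let
\[
\Phi(P)=H(P;h_c)-H(P;\tilde h_c),\qquad 0\le P\le P(\tilde h_c).
\]
This function is positive at both endpoints. At fixed $H$ and $P$,
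\[
\frac{\partial}{\partial\ln r}\left(V-\frac{3V}{\gamma}\right)=-\frac{3VD}{\gamma}<0
\]
wherever $y^2>0$, because $z=3PV/(H+2PV)<3/2$. At a zero of $\Phi$ the two stars
have different radii, by uniqueness for Eq.~\eqref{eq:ham}. Every zero is thus a
sign change. The set of $\tilde h_c$ for which $\Phi$ has a zero is then both open
and closed in $(0,h_c)$. It does not contain small $\tilde h_c$, for which
$H(P;\tilde h_c)$ is uniformly small. Hence $\Phi>0$ always.

Divide the difference of the two solutions $(H,\tau)$ by its norm at the surface
and let $\tilde h_c\uparrow h_c$. A subsequence converges to a nonzero Jacobi
field $\tilde J$ with $\tilde Q\ge0$. By $\tilde Q'=U\tilde K$, an interior zero
would be a sign change, so $\tilde Q>0$ in the interior. The Wronskian
$\partial_{\tilde J}H\,\dJ\tau-\partial_{\tilde J}\tau\,\dJ H$ is constant, and it
is nonnegative at the surface. Our $Q$ is positive just below the surface. At a
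first interior zero of $Q$ we would have $K<0$, hence $\dJ\tau<0$ and a negative
Wronskian. This contradiction proves the claim.

\paragraph{The neutral surface.}
Since $\beta Q>0$, Eq.~\eqref{eq:K} shows that $K$ times a positive integrating
factor decreases strictly inward. There is therefore a unique $h_*\in(0,h_c]$ with
\begin{equation}
K>0\quad\text{for }h<h_*\ \text{(envelope)},\qquad
K<0\quad\text{for }h_*<h<h_c\ \text{(core)}.
\end{equation}
If $h_*=h_c$, the core consists of the center alone. By Eq.~\eqref{eq:dW}, $W$
increases inward from $M/2$ through the envelope and decreases through the core.
In the core $T<\kappa Q/D<Q$, so $W\ge\gamma T/2=O(r)$. The central limit of $W$
therefore satisfies $W_c\ge0$. We write the largest value of $W$ as
\begin{equation}
W(h_*)=\left(f+\tfrac12\right)M,\qquad f>0 .
\end{equation}

\subsection{Universal bound on the envelope weight}
\label{sec:four}

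We now prove that $f<4$. Put
\begin{equation}
g=4+\gamma,\qquad \chi=z+\frac{4\gamma}{g},\qquad \mathcal L=W+\chi K .
\end{equation}
By Eq.~\eqref{eq:surf}, $\mathcal L=M/2+4M$ at the surface.
Equations~\eqref{eq:K} and \eqref{eq:dW} give
\begin{equation}
\mathcal L'=EK-\beta\chi Q,\qquad E=z+\chi'-\alpha\chi .
\end{equation}
It suffices to show that $E\le0$. Introduce
\[
A=\frac{\gamma^2(4-\gamma)}{g^2},\qquad j=\frac{32\gamma}{g^2},\qquad k=\frac{4+j}{D}.
\]
By Eq.~\eqref{eq:buch}, $A\ge0$. Also $j\le\min(2,2\gamma)$ and $D\ge2+\gamma$,
so $0<k\le2$. Insert $\chi'=z'+16\gamma'/g^2$ and $U=\kappa-\nu$, and use the
identity $4\chi/D=16\gamma/g^2+zk$. The result is
\begin{equation}
E=-3A-\gamma z\,(5-2z-j+k)+\nu\,[A+z(\gamma-2+k)] .
\end{equation}
This expression is linear in $\nu\in[0,3(1-z)]$. It is nonpositive at $\nu=0$,
and at the other endpoint it equals
\begin{equation}
-3zA-\gamma z\,(2+z-j+k)-3z(1-z)(2-k)\le0 .
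\end{equation}
Thus $\mathcal L$ decreases strictly inward through the envelope, where
$W\le\mathcal L$. We conclude that $W(h_*)<9M/2$, which is $f<4$.

\subsection{Exact form of the scaling estimate}
\label{sec:law}

Let $\delta P(\mu)$ be a linear combination of admissible EOS, and put
$\varphi=\delta P/P$. This function is bounded. We calculate the derivative
$\delta M$ of the mass along $P+\lambda\,\delta P$ at fixed $h_c$. It exists and
is linear in $\delta P$ by Sec.~\ref{sec:tov}.

At fixed pressure, $\delta h=-\delta P/w$ except at the countably many kinks, and
the difference quotients are bounded. We may therefore linearize
Eq.~\eqref{eq:ham}. For $\omega=\delta H\,\dJ\tau-\delta\tau\,\dJ H$,
Eq.~\eqref{eq:dQ} gives
\begin{equation}
d\omega=\delta h\;\dJ\!\left(\frac{\partial\mathcal H}{\partial h}\right)dP
=\delta h\,dQ=-\varphi\,dW .
\label{eq:omega}
\end{equation}
At the surface $\omega=\delta M$. Suppose first that $\varphi$ vanishes at the
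center. Then $\delta h=O(r^2)$, while $\delta\ln r$ and $\delta\ln m$ are bounded.
Hence $\delta H=O(r^3)$, $\delta\tau=O(r^2)$, and $\omega=O(r)$. Integration from
the surface to the center yields $\delta M=\int\varphi\,dW$. In general we
subtract $\varphi_cP$, which contributes $-\varphi_cM/2$ by scaling, and obtain
\begin{equation}
\delta M=\int\varphi\,dW-\varphi_cW_c .
\label{eq:dM}
\end{equation}

The weight $dW$ is positive in the envelope, with total $fM$. The weight $-dW$ in
the core, together with the point weight $W_c$ at the center, is positive with
total $(f+\frac12)M$. Averaging with these two weights, we have proved for the
heaviest star of every admissible EOS that
\begin{equation}
\boxed{\;
\frac{\delta M}{M}=f\left\langle\frac{\delta P}{P}\right\rangle_{\rm env}
-\left(f+\frac12\right)\left\langle\frac{\delta P}{P}\right\rangle_{\rm core},
\qquad 0<f<4 .\;}
\label{eq:law}
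\end{equation}
For smooth $P$ and $\delta P$ and a unique maximizer, $\delta M$ equals
$\delta\Mm$ by the envelope theorem. The results of Sec.~\ref{sec:finite} need
neither assumption.

\subsection{Physical interpretation}

At an ordinary smooth maximum, $dM/dh_c=0$, our Jacobi field is proportional to
$\partial/\partial h_c$. Then $Q$ and $T$ vanish at the center, so $W_c=0$ and the
core has nonzero size. The baryon number $N$ inside an isobar obeys
$dN/dP=-3\tau V/\gamma$, and Eq.~\eqref{eq:dQ} gives $Q=\dJ N$. As the star is
compressed at constant mass, each pressure layer of the core gains baryons and
each layer of the envelope loses them.

Pairing in the core thus releases energy under compression and favors collapse.
Pairing in the envelope opposes it. The single positive factor in
Eq.~\eqref{eq:old} cannot describe a correction at fixed $\mu$. In particular,
pairing confined to the core has, at first order, the opposite effect to the one
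sketched in Ref.~\cite{KS}.

\section{Finite corrections and constraints on the stellar structure}
\label{sec:finite}

\subsection{Two-sided bound on the maximum mass}

Let $P_0$ and $P_1$ be admissible, with $0<a\le P_1(\mu)/P_0(\mu)\le b$ for all
$\mu$. Then
\begin{equation}
\boxed{\;
\frac{a^4}{b^{9/2}}\le\frac{\Mm[P_1]}{\Mm[P_0]}\le\frac{b^4}{a^{9/2}} .\;}
\label{eq:finite}
\end{equation}
If $P_1/P_0$ is nondecreasing, with limit $\rho$ at zero pressure, then also
\begin{equation}
\Mm[P_1]\le\rho^{-1/2}\Mm[P_0].
\label{eq:mono}
\end{equation}
For a nonincreasing ratio, inequality \eqref{eq:mono} is reversed.

\paragraph{Proof.}
By Eq.~\eqref{eq:scale}, we may take $a=1$. The EOS
$P_\lambda=P_0+\lambda(P_1-P_0)$ is admissible for $0\le\lambda\le1$, and
$\mathcal M(\lambda)=\Mm[P_\lambda]$ is continuous. Let $h_c$ belong to the
heaviest star of $P_\lambda$. For $\lambda_1<\lambda$, the value
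$\mathcal M(\lambda_1)$ is at least the mass of the $P_{\lambda_1}$ star with this
$h_c$. The upper left Dini derivative of $\ln\mathcal M$ is therefore at most the
right side of Eq.~\eqref{eq:law}, with
\[
0\le\varphi=\frac{P_1-P_0}{P_\lambda}\le\frac{b-1}{1+\lambda(b-1)} .
\]
Dropping the core term and integrating over $\lambda$ gives
$\ln[\mathcal M(1)/\mathcal M(0)]\le4\ln b$. This is the upper bound. The lower
bound follows by exchanging $P_0$ and $P_1$.

For Eq.~\eqref{eq:mono}, scale to $\rho=1$. Then $\varphi$ is nonnegative and
nondecreasing, so $0\le\langle\varphi\rangle_{\rm env}\le\langle\varphi\rangle_{\rm core}$.
The right side of Eq.~\eqref{eq:law} is nonpositive, and $\mathcal M$ cannot
increase. The reversed inequality again follows by exchange.

\subsection{Optimality of the exponents}

Fix any $q\ge1$ and take
\[
P_0=X+\eta X^2,\qquad X=\frac{\mu^q-1}{\Lambda^q-1}\in[0,1],\qquad\eta>0 .
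\]
Let $\varphi(X)\in[0,1]$ be smooth, equal to $1$ for $X\le X_1<1$, and zero near
$X=1$. For small $\lambda>0$, the EOS $P_1=(1+\lambda\varphi)P_0$ is also convex
in $\mu^q$.

As $\Lambda\to1$ and $\eta\to0$, the rescaled stars tend to homogeneous Newtonian
spheres. Their mass grows with $h_c$, so the heaviest star has $X_c\to1$. In this
limit $\nu,z,\gamma\to0$, and Eq.~\eqref{eq:K} gives $K=4r$. With $x=r/R$,
\[
X=1-x^2,\qquad z=\frac{3M}{2R}(1-x^2),\qquad dW=6M(1-x^2)\,|dx| .
\]
Equation~\eqref{eq:dM} then yields
\begin{equation}
\frac{\delta M}{M}\to6\int_0^1\varphi\,(1-x^2)\,dx ,
\end{equation}
which tends to $4$ as $X_1\to1$. For every $e<4$ we thus obtain a pair with
$1\le P_1/P_0\le b=1+\lambda$ and $\Mm[P_1]/\Mm[P_0]>b^e$. The ratio $bP_0/P_1$
also lies in $[1,b]$, and $\Mm[bP_0]/\Mm[P_1]<b^{-e-1/2}$. Neither exponent in
Eq.~\eqref{eq:finite} can be reduced, whatever limit is placed on the sound speed.

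The cutoff is not essential. Continue both EOS beyond $\Lambda$ by the same line
in $\mu^q$ and let its slope tend to infinity. By Eq.~\eqref{eq:buch}, the radius
and mass of any region with $\mu>\Lambda$ tend to zero uniformly. Outside this
region, the compactness argument of Sec.~\ref{sec:tov} gives either a vanishing
mass or a limiting solution with $m=O(r^3)$ and $\mu\le\Lambda$, which is a regular
star. The maximum masses therefore tend to those with the cutoff, and the strict
inequalities persist.

\subsection{The heaviest star in a pressure band}

Fix $q\ge1$ and regard all pressures as functions of $\xi=\mu^q$. Let $P_-$ be
admissible and convex in $\xi$. Let $P_+\ge P_-$ be convex and lower
semicontinuous, with $P_+(1)=0$; the value $+\infty$ is allowed. Denote by
$\mathcal B$ the set of admissible EOS that are convex in $\xi$ and satisfy
$P_-\le P\le P_+$. For $\sigma\ge0$ define
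\begin{equation}
S_\sigma(\xi)=\min_{1\le\xi_1\le\xi}\,[P_+(\xi_1)+\sigma(\xi-\xi_1)],\qquad
P_\sigma^{\rm ext}=\max(S_\sigma,P_-)\in\mathcal B .
\end{equation}
This EOS follows the upper edge of the band and leaves it along a supporting
line, on which $c_s^2=1/(q-1)$. If that line meets the lower edge, the EOS follows
the lower edge from there on. We claim that
\begin{equation}
\boxed{\;\sup_{P\in\mathcal B}\Mm[P]=\sup_{\sigma\ge0}\Mm[P_\sigma^{\rm ext}] .\;}
\label{eq:band}
\end{equation}

\paragraph{Proof.}
Choose $L$ larger than every slope of $P_-$, and restrict $\mathcal B$ to
functions with $dP/d\xi\le L$. These convex sets are compact and exhaust
$\mathcal B$. On each of them, $\Mm$ has a maximizer $P$. Let $\xi_*$ correspond to
the neutral surface of its heaviest star, and let $p\le L$ be the left slope of
$P$ at $\xi_*$.

We have $S_0=0$. Since $P_+\ge P$ and $P$ is convex, $S_p(\xi_*)\ge P(\xi_*)$. By
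continuity, $S_\sigma(\xi_*)=P(\xi_*)$ for some $\sigma\le p$. For $\xi\ge\xi_*$,
\[
S_\sigma(\xi)\le P(\xi_*)+\sigma(\xi-\xi_*)\le P(\xi).
\]
For $\xi\le\xi_*$, the function $S_\sigma$ equals $P_+$ up to some point and is
linear afterwards. The linear piece is at least $P$ at both ends, so convexity
gives $S_\sigma\ge P$ there. Since $P_-\le P$, the correction
$\delta P=P_\sigma^{\rm ext}-P$ is nonnegative in the envelope and nonpositive in
the core.

The function $W$ is strictly monotone on each side of $h_*$. Hence
Eq.~\eqref{eq:dM} gives $\delta M>0$ unless $\delta P$ vanishes throughout the
star. But $P+\lambda\,\delta P$ stays in the restricted set for $0\le\lambda\le1$,
so $\delta M>0$ is impossible. The maximizing star is therefore a star of
$P_\sigma^{\rm ext}$. Letting $L\to\infty$ completes the proof.

\subsection{Estimates for pairing and Fermi-liquid corrections}

\paragraph{Neutron and hybrid stars.}
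Pairing in the interior leaves the zero-pressure chemical potential unchanged.
If it adds at most $1\%$ to the total pressure at each $\mu$,
Eq.~\eqref{eq:finite} confines the change of $\Mm$ to between $-4.4\%$ and
$+4.1\%$. A gain of $10\%$ requires $\delta P/P>2.4\%$ somewhere. By
Eq.~\eqref{eq:mono}, a nonnegative correction with nondecreasing $\delta P/P$ never
raises $\Mm$, however large it is.

If only an upper limit on the gap is known, let $P_-$ and $P_+$ be the pressures
at zero and at the largest gap. Provided both are causal, Eq.~\eqref{eq:band} with
$q=2$ gives the largest mass in this band, and so bounds every causal choice of
$\Delta(\mu)$.

One may also take $P_-=P_0$, with $P_+=P_0$ up to an onset $\mu_{\rm on}$ and
$P_+=\infty$ above it. This covers every new phase that is thermodynamically
favored over $P_0$, that is, hybrid stars without reconfinement \cite{ZH}. The
optimum is a density jump at $\mu_{\rm on}$, followed by maximally stiff matter
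until the pressure returns to $P_0$.

\paragraph{Self-bound quark stars.}
Here pairing also lowers the zero-pressure chemical potential. Let $\zeta$ be the
ratio $4\Delta^2/\mu_{\rm quark}^2$ of Ref.~\cite{KS}, evaluated at zero pressure.
In our units, the color-flavor-locked EOS with constant gap is
\begin{equation}
P=B_{\rm bag}(\mu^2-1)\left(1+\frac{\mu^2}{1+\zeta}\right).
\end{equation}
Its ratio to the unpaired pressure decreases from the value $(2+\zeta)/(2+2\zeta)$.
The reversed form of Eq.~\eqref{eq:mono} gives, at fixed $B_{\rm bag}$,
\begin{equation}
\frac{\Mm(\Delta)}{\Mm(0)}\ge\sqrt{\frac{2+2\zeta}{2+\zeta}}>1 .
\end{equation}
This agrees with the increase found numerically in Ref.~\cite{LH}. The opposite
trends for self-bound and hybrid stars are thus compatible with a single law.

\paragraph{Landau parameter.}
In a Fermi liquid, $dn/d\mu=N^*(0)/(1+F_0^s)$, and $P$ follows by integrating
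twice. Consider two models without density jumps and with the same surface state.
If the ratio of their values of $N^*(0)/(1+F_0^s)$ at equal $\mu$ lies in $[a,b]$,
where $a\le1\le b$, then so does $P_1/P_0$. Equation~\eqref{eq:finite} applies
unchanged.

\subsection{Radius at fixed mass}
\label{sec:radius}

Consider a star that is heavier than all stars with smaller $h_c$. Assume that
$dM/dh_c>0$ and that the EOS is smooth near $\mu_c$. Now take
$\dJ=\partial/\partial h_c$, and form $Q$, $K$, and $W$ from this field. By
Sec.~\ref{sec:sign}, $Q>0$ in the interior, so $K$ again changes sign at most once.
Since $Q\to0$ at the center, $K$ is negative there.

At the center $\delta H$ and $\dJ H$ are $O(r)$, while $\delta\tau$ and $\dJ\tau$
are bounded, so $\omega\to0$. Adjusting $h_c$ to keep $M$ fixed does not change
$\omega$. At the surface we then have $\omega=-\delta\tau\,dM/dh_c$ and
$\delta\tau=-M\delta R/(R^2y^3)$. Equation~\eqref{eq:omega} gives
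\begin{equation}
\delta R\big|_M=\frac{R^2y^3}{M\,dM/dh_c}\int\frac{\delta P}{P}\,dW .
\end{equation}
At first order, pairing inside the neutral surface of this field shrinks the star,
and pairing outside it expands the star. The surface value of $K$ is
\[
K=\tau M\,[(1+\gamma)\,\dJ\ln M-(4+\gamma)\,\dJ\ln R].
\]
The expanding region is therefore absent exactly when
$d\ln R/d\ln M\ge(R-M)/(4R-7M)$.

\section{Conclusions}

The scaling estimate for the effect of pairing on the maximum mass has been
replaced by an exact law. The heaviest star has at most one neutral surface.
Additional pressure at fixed chemical potential raises the mass when it acts
outside this surface and lowers it when it acts inside. The two total weights are
$f$ and $f+\frac12$, with $0<f<4$.

For finite corrections, the maximum mass obeys the two-sided bound
\eqref{eq:finite}, whose exponents $4$ and $9/2$ are optimal. Within a prescribed
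pressure band, the largest mass is obtained from the family $P_\sigma^{\rm ext}$.

These results concern cold, static, barotropic stars. The examples that approach
the optimal exponents have low compactness, so the bound may be conservative for a
particular neutron-star model. For such a model, $f$ and the neutral surface follow
from one inward integration of Eqs.~\eqref{eq:QT} and \eqref{eq:surf}. We have not
determined the best bound at prescribed compactness or the smallest maximum mass
in a band.

\end{document}
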